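\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{When can accuracy justify an imprecise probability?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A forecast can be identified with the set of gambles it accepts, and scored in each state by adding up positive penalties for the gambles it misclassifies.
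\citet{konek2023} posed the problem of constructing, for any coherent forecast, a scoring rule under which that forecast is undominated and all other undominated forecasts are coherent.
We determine when such a rule exists on every finite state space.
With two states it always does.
With three states the forecast must be described by bounds on pairwise odds, and with four or more it must be a density ratio class.
These restrictions remain if the other undominated forecasts are only required to be convex.
They disappear if additivity is given up: a single continuous, truth-directed rule has exactly the coherent forecasts as its undominated ones.
\end{abstract}

\section{Introduction}

One of the main arguments for the laws of probability is an argument from dominance.
Under the Brier score, and under every continuous strictly proper scoring rule that sums over events, a forecast is undominated if and only if it is a probability (\citet{definetti1974,predd2009}; see also \citet{joyce1998}).
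A forecaster who cares only about accuracy therefore has a reason to be coherent.

It has proved hard to extend this argument to imprecise probabilities, in which beliefs are represented by a set of distributions (\citet{walley1991}).
\citet{seidenfeld2012} showed that no continuous real-valued scoring rule is strictly proper for interval forecasts, and \citet{mayowilson2016} and \citet{schoenfield2017} obtained related negative results.
One rule thus cannot single out every imprecise belief.

\citet{konek2019,konek2023} responded by letting the rule vary.
In the later paper, a forecast is a set of accepted gambles.
Once the state is known, the forecast has made two types of error: it has accepted some gambles that lose and failed to accept some that win.
Its score is the integral of a penalty over these errors, much as in the representation of proper scoring rules by \citet{schervish1989}.
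Konek identified the following as the test of this approach.
\begin{quote}
Given any coherent set of gambles, construct a rule under which this set is admissible (that is, undominated) and every other admissible set is also coherent.
\end{quote}
He made partial progress and left the problem open.
A solution would show that each imprecise belief is recommended by some way of valuing accuracy that never recommends incoherence.

This paper settles the problem for every finite number $n$ of states.
We let all Borel sets of gambles compete and require every error to carry a positive penalty; without the latter requirement the problem is trivial (Remark \ref{rem:zero}).
We impose no continuity, monotonicity, homogeneity, or symmetry on the penalties.
Our main result lists all rules whose admissible forecasts are coherent when $n\geq 3$.
Up to a weight shared by all states, their penalties are linear on each orthant of the space of gambles.
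It follows that the desired rule exists for all coherent sets if and only if $n=2$.
For $n=3$, it exists exactly for the sets of distributions defined by positive bounds on the ratios $p_i/p_k$.
For $n\geq 4$, it exists exactly for the density ratio classes of \citet{derobertis1981} whose two bounds have the same support.
In particular, from three states on, it does not exist for $\varepsilon$-contamination models or for Euclidean balls of distributions.

The proof treats admissibility as Pareto efficiency, with the states in the role of individuals.
A separating hyperplane attaches weights to the states, and we then examine weights under which only two or three states matter.
Two states force relative penalties to depend only on the ratio of the stakes.
Three states give a cycle of inequalities that forces this dependence to be linear.
A fourth state separates the parameters.

Two further results locate the source of the restriction.
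It does not come from the requirement that admissible sets be cones, since convexity alone produces it.
It does come from adding up penalties gamble by gamble.
Without additivity, there is a continuous rule that rewards every correction of errors and under which admissibility is equivalent to coherence.

Our characterization has relatives in other settings.
Expectiles are the only law-invariant coherent risk measures that are elicitable (\citet{ziegel2016}, building on \citet{weber2006}), and their dual sets are density ratio classes with proportional bounds (\citet{bellini2014}).
Those results score a single number and assume law invariance, whereas we score a set of gambles and have no reference probability.
\citet{wasserman1992} characterized density ratio classes by their invariance under updating and marginalization.
The tension between additivity and convexity that we exploit is in the spirit of \citet{debreu1982}.
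None of these results is used in our proofs.
Recent work on scoring imprecise forecasts has mainly addressed propriety and elicitation, by fixing a decision problem (\citet{frohlich2024}), by randomizing how indecision is resolved (\citet{singh2025}), or by applying precise scoring rules under imprecise decision criteria (\citet{schervish2025}).
It does not determine which of Konek's rules have only coherent admissible forecasts.

Section \ref{sec:setup} defines forecasts and scoring rules.
The characterization and the answer to Konek's problem are in Section \ref{sec:results}.
Section \ref{sec:discussion} weakens coherence and additivity in turn, and Section \ref{sec:conclusion} concludes.

\section{Setup}\label{sec:setup}

The set of states is $\Omega=\{1,\dots,n\}$ with $n\geq2$, and $\Delta\subseteq\R^n$ is the simplex of probability distributions on $\Omega$.
A \emph{gamble} is a vector $g\in\R^n$.
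It is \emph{mixed} if it has both a positive and a negative coordinate.
A \emph{forecast} is a Borel set $D\subseteq\R^n$, interpreted as the set of accepted gambles.
We identify forecasts that differ by a Lebesgue null set.\footnote{We write $e_i$ for the $i$th unit vector, $x^+=\max\{x,0\}$, and $x^-=\max\{-x,0\}$. The sets $\R^n_+$, $\R^n_{++}$, and $\R^n_{--}$ are the closed positive, open positive, and open negative orthants. The standard Gaussian density on $\R^n$ is denoted by $\gamma$, and $\Lambda=\R^n_+\setminus\{0\}$.}

\begin{definition}[Coherence]
A \emph{coherent cone} is a closed convex cone that contains $\R^n_+$ and does not meet $\R^n_{--}$.
A forecast is \emph{coherent} if it equals a coherent cone up to a null set.
\end{definition}

Coherent cones are the coherent sets of almost desirable gambles of \citet{walley1991}.
A \emph{credal set} is a nonempty closed convex set $M\subseteq\Delta$.
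By duality for closed convex cones,
\[
M\longmapsto D(M)=\{g\in\R^n \mid p\cdot g\geq0\ \text{ for all }p\in M\}
\]
is a bijection from credal sets to coherent cones.
Each coherent cone is the closure of its interior, so distinct credal sets give distinct forecasts.

In state $i$, the ideal forecast is $H_i=\{g\mid g_i\geq0\}$, and the \emph{errors} of $D$ form the symmetric difference $E_i(D)=D\sd H_i$.
A \emph{scoring rule} assigns to each forecast $D$ a vector of losses $I(D)=(I_1(D),\dots,I_n(D))\in\R^n$.
A forecast $D'$ \emph{dominates} $D$ if $I(D')\leq I(D)$ and $I(D')\neq I(D)$.
An undominated forecast is \emph{admissible}.
The following class of rules is due to \citet{konek2023}.\footnote{Konek integrates a penalty function against a measure on gambles. We take this measure to have a density and absorb the density into the penalty.}

\begin{definition}[Additive Rules]
A scoring rule is \emph{additive} if there is an integrable Borel function $\varphi:\R^n\to\R^n$ such that, for all $i$ and $D$,
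\[
I_i(D)=\int_{E_i(D)}|\varphi_i(g)|\,dg .
\]
\end{definition}

We maintain one assumption on additive rules throughout.
It says that every error is penalized, and it fixes a sign convention.

\begin{assumption}[Positive Penalties]\label{ass:pos}
For every $i$, $g_i\varphi_i(g)>0$ for almost every $g$.
\end{assumption}

After changing $\varphi$ on a null set, we may suppose that this inequality holds whenever $g_i\neq0$.

\begin{definition}[Soundness and Attainability]
A scoring rule is \emph{sound} if all of its admissible forecasts are coherent.
A credal set $M$ is \emph{attainable} if $D(M)$ is admissible under some sound additive rule.
\end{definition}

In this terminology, Konek's problem is whether every credal set is attainable.

\begin{remark}[Zero penalties]\label{rem:zero}
Assumption \ref{ass:pos} is what gives the problem content.
For a coherent cone $C$, let $\varphi_i(g)=\gamma(g)g_i^+$ if $g\in C$ and $\varphi_i(g)=-\gamma(g)g_i^-$ otherwise.
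Then $I(C)=0$.
Almost every gamble in $C$ has a positive coordinate, and every gamble outside $C$ has a negative one, so any other forecast has a positive loss in some state.
Hence $C$ is the only admissible forecast.
This rule simply ignores the errors of $C$ and rates it as perfectly accurate in every state.
\end{remark}

For $\lambda\in\Lambda$, a forecast is \emph{$\lambda$-optimal} if it minimizes $\lambda\cdot I$.
The next lemma is the standard relation between admissibility and weighted sums.

\begin{lemma}\label{lem:sep}
For any additive rule, the following hold.
\begin{enumerate}[(a)]
\item $D$ is $\lambda$-optimal if and only if $\{\lambda\cdot\varphi>0\}\subseteq D\subseteq\{\lambda\cdot\varphi\geq0\}$ up to null sets.
\item Every admissible forecast is $\lambda$-optimal for some $\lambda\in\Lambda$.
\item For every $\lambda\in\Lambda$, some $\lambda$-optimal forecast is admissible.
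\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption \ref{ass:pos}, $I_i(D)=\int_{H_i}\varphi_i-\int_D\varphi_i$, which gives (a).
The range of a finite nonatomic $\R^n$-valued measure is compact and convex (\citet{lyapunov1940}), and therefore so is the range of $I$.
If $D$ is admissible, this range is disjoint from $I(D)-\R^n_{++}$.
Separating the two convex sets gives (b).
For (c), the forecast
\[
\{\lambda\cdot\varphi>0\}\cup\Big\{\lambda\cdot\varphi=0,\ \sum\nolimits_i\varphi_i>0\Big\}
\]
minimizes $\sum_iI_i$ among the $\lambda$-optimal forecasts.
A forecast dominating it would be $\lambda$-optimal with a smaller sum.
\end{proof}

\section{Results}\label{sec:results}

Call a family $c=(c_{ik})_{i\neq k}$ of positive numbers \emph{consistent} if $c_{ij}c_{jk}\leq c_{ik}$ for all distinct $i,j,k$.
For such a family and $\lambda\in\Lambda$, define
\[
V_c=\{v\in\R^n_{++}\mid v_i\geq c_{ik}v_k\ \text{ for all }i\neq k\},
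\qquad
M_{c,\lambda}=\Big\{\frac{(\lambda_1v_1,\dots,\lambda_nv_n)}{\lambda\cdot v}\ \Big|\ v\in V_c\Big\}.
\]
Since $V_c\cup\{0\}$ is a polyhedral cone, $M_{c,\lambda}$ is a polytope.
Our main theorem describes all sound additive rules together with their admissible forecasts.

\begin{theorem}\label{thm:main}
Let $n\geq3$. For an additive rule with penalty $\varphi$, the following are equivalent.
\begin{enumerate}[(i)]
\item The rule is sound.
\item For every $\lambda\in\Lambda$, some coherent forecast is $\lambda$-optimal.
\item There is a consistent family $c$ such that, for all $i\neq k$,
\begin{equation}\label{eq:linear}
\frac{\varphi_i(g)}{g_i}=c_{ik}\,\frac{\varphi_k(g)}{g_k}\qquad\text{for almost every $g$ with }g_i>0>g_k .
\end{equation}
\end{enumerate}
In this case, $D(M_{c,\lambda})$ is the unique $\lambda$-optimal forecast, and the admissible forecasts are exactly the sets $D(M_{c,\lambda})$ with $\lambda\in\Lambda$.
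Moreover, the next condition implies \emph{(iii)} with $c_{ik}=\alpha_i/\beta_k$, and it is equivalent to \emph{(iii)} when $n\geq4$.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item There are numbers $0<\alpha_i\leq\beta_i$ and a positive function $w$ such that
\[
\varphi_i(g)=w(g)\,(\alpha_ig_i^+-\beta_ig_i^-)\qquad\text{for all $i$ and almost every mixed $g$.}
\]
\end{enumerate}
\end{theorem}

Condition (iv) has a simple reading.
In state $i$, a forgone unit of gain costs $\alpha_i$ and an accepted unit of loss costs $\beta_i$.
The weight $w$ may emphasize some gambles over others, but it has no effect on which forecasts are admissible.
That piecewise linear penalties lead to coherent forecasts is the easy direction (cf.~\citet{konek2023}).
The substance of the theorem is that no other penalties do.

The theorem yields a complete answer to Konek's problem.

\begin{corollary}\label{cor:attain}
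Let $M$ be a credal set.
\begin{enumerate}[(a)]
\item If $n=2$, then $M$ is attainable.
\item If $n=3$, then $M$ is attainable if and only if there are a nonempty set $T\subseteq\Omega$ and positive numbers $r_{ik}$ such that
\[
M=\{p\in\Delta\mid p_i=0\text{ for }i\notin T,\ \text{ and }\ p_i\geq r_{ik}p_k\text{ for distinct }i,k\in T\}.
\]
\item If $n\geq4$, then $M$ is attainable if and only if there are $\ell,u\in\Lambda$ with the same support and $\ell\leq u$ such that
\begin{equation}\label{eq:drc}
M=\Big\{\frac{q}{q_1+\dots+q_n}\ \Big|\ \ell\leq q\leq u\Big\}.
\end{equation}
\end{enumerate}
\end{corollary}

Sets of the form \eqref{eq:drc} are density ratio classes.
They include all precise probabilities, but they depend on only finitely many parameters.
Several familiar models are left out.

\begin{corollary}\label{cor:fail}
Let $n\geq3$. None of the following credal sets is attainable:
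the vacuous set $\Delta$;
a Euclidean ball of positive radius in $\Delta$;
and the $\varepsilon$-contamination set $(1-\varepsilon)p^0+\varepsilon\Delta$, where $0<\varepsilon<1$ and $p^0\in\Delta$ has full support.
\end{corollary}

The case of three states is different from both of its neighbors, as the next example shows.

\begin{example}
Let $n=3$, $c_{12}=c_{23}=c_{31}=1/2$, and $c_{21}=c_{32}=c_{13}=1/3$.
This family is consistent, and $M=\{p\in\Delta\mid p_i\geq c_{ik}p_k\text{ for all }i\neq k\}$ is attainable.
The normalized cyclic shifts of $(1,2,3)$ belong to $M$, so each of the six bounds is tight.
In a class \eqref{eq:drc} with full support, the minimum of $p_i/p_k$ is $\ell_i/u_k$.
The products of these minima around the cycles $1,2,3$ and $3,2,1$ are therefore equal.
For $M$ they are $1/8$ and $1/27$, so $M$ is not a density ratio class.
\end{example}

We now turn to the proofs.

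\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:sep}(c) shows that (i) implies (ii).
Assume (ii), and let $C_\lambda$ be a $\lambda$-optimal coherent cone.
Since $C_\lambda$ is closed and $C_\lambda+\R^n_+=C_\lambda$, Lemma \ref{lem:sep}(a) gives two facts.
\begin{enumerate}
\item[(F1)] If $\lambda\cdot\varphi>0$ almost everywhere on an open set $U$, then $C_\lambda$ contains the closure of $U$.
\item[(F2)] If $g^*\in C_\lambda$, then $\lambda\cdot\varphi\geq0$ almost everywhere on $g^*+\R^n_{++}$.
\end{enumerate}
The first three steps derive (iii).

\medskip\noindent\textit{Isolating two states.}
Fix $i\neq k$ and let $Q_{ik}=\{g\mid g_i>0>g_k\}$.
We show that there is a nondecreasing right-continuous function $a_{ik}:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:ratio}
\frac{\varphi_i(g)}{|\varphi_k(g)|}=a_{ik}\Big(\frac{g_i}{|g_k|}\Big)\qquad\text{for almost every }g\in Q_{ik}.
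\end{equation}
For a rational $\theta>0$, put $C^\theta=C_{e_i+\theta e_k}$.
By (F1), $C^\theta$ contains $H_i\cap H_k$, and hence the subspace $\{g_i=g_k=0\}$.
Being a convex cone, it is invariant under translations by this subspace.
Thus a gamble $g\in Q_{ik}$ belongs to $C^\theta$ if and only if $te_i-e_k$ does, where $t=g_i/|g_k|$.
Define
\[
a(t)=\sup\{\theta\in\mathbb Q,\ \theta>0\mid te_i-e_k\in C^\theta\},\qquad\sup\emptyset=0.
\]
This function is nondecreasing because $C^\theta+\R^n_+=C^\theta$.
Write $r(g)$ for the left side of \eqref{eq:ratio}.
By Lemma \ref{lem:sep}(a), almost every $g\in Q_{ik}$ belongs to $C^\theta$ for all rational $\theta<r(g)$ and for no rational $\theta>r(g)$.
Hence $r(g)=a(g_i/|g_k|)$ almost everywhere.
As $r$ is positive and finite and $a$ is monotone, $a$ is positive and finite everywhere.
Let $a_{ik}$ be its right-continuous version.
It differs from $a$ at countably many points at most, which affects only a null set of gambles.

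\medskip\noindent\textit{Comparing three states.}
Let $i,j,k$ be distinct and let $\lambda$ have support $\{i,j,k\}$.
For $x>0$, we have
\begin{equation}\label{eq:bet}
\lambda_ia_{ik}(x)\geq\lambda_k\quad\Longrightarrow\quad xe_i-e_k\in C_\lambda .
\end{equation}
Indeed, almost everywhere on the open set $\{g_k<0,\ g_i>x|g_k|,\ g_j>0\}$,
\[
\lambda\cdot\varphi\geq(\lambda_ia_{ik}(x)-\lambda_k)|\varphi_k|+\lambda_j\varphi_j>0,
\]
and (F1) applies.
Of course, \eqref{eq:bet} holds for every ordering of the three states.

For $s\in(0,1)$ and $x>0$, put $R_{ik}(s,x)=a_{ik}(sx)/a_{ik}(x)$.
We claim that, for all $x,y>0$,
\begin{align}
R_{ik}(s,x)+R_{jk}(1-s,y)&\geq1,\label{eq:A}\\
R_{ji}(s,x)+R_{jk}(1-s,y)&\leq1.\label{eq:B}
\end{align}

For \eqref{eq:A}, take $\lambda_i=1/a_{ik}(x)$, $\lambda_j=1/a_{jk}(y)$, and $\lambda_k=1$.
By \eqref{eq:bet}, $C_\lambda$ contains $xe_i-e_k$ and $ye_j-e_k$, and hence
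\[
g^*=sx\,e_i+(1-s)y\,e_j-e_k .
\]
By (F2), there are gambles $g\in g^*+\R^n_{++}$ arbitrarily close to $g^*$ at which $\lambda\cdot\varphi(g)\geq0$ and the identities \eqref{eq:ratio} hold.
Dividing by $|\varphi_k(g)|$ gives
\[
\lambda_ia_{ik}(g_i/|g_k|)+\lambda_ja_{jk}(g_j/|g_k|)\geq1 .
\]
As $g\to g^*$, the two arguments approach $sx$ and $(1-s)y$ from above, and \eqref{eq:A} follows by right-continuity.

For \eqref{eq:B}, take $\lambda_j=1$, $\lambda_i=a_{ji}(sx)$, and $\lambda_k=a_{jk}((1-s)y)$.
By \eqref{eq:bet}, $C_\lambda$ contains $sx\,e_j-e_i$ and $(1-s)y\,e_j-e_k$.
Adding these with coefficients $1/x$ and $1/y$, we see that it contains $g^*=e_j-e_i/x-e_k/y$.
Choosing $g$ as before and dividing by $\varphi_j(g)$ gives
\[
1-\frac{\lambda_i}{a_{ji}(g_j/|g_i|)}-\frac{\lambda_k}{a_{jk}(g_j/|g_k|)}\geq0 .
\]
The arguments approach $x$ and $y$ from above, which proves \eqref{eq:B}.

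Together, the two inequalities give
\begin{equation}\label{eq:chain}
R_{ik}(s,x)\geq1-R_{jk}(1-s,y)\geq R_{ji}(s,x')\qquad\text{for all }x,x',y>0 .
\end{equation}
Applying this to the triples $(i,j,k)$, $(j,k,i)$, and $(k,i,j)$, we obtain
\[
R_{ik}(s,x)\geq R_{ji}(s,x')\geq R_{kj}(s,x'')\geq R_{ik}(s,x''')
\]
for arbitrary positive $x,x',x'',x'''$.
Hence all these terms are equal.
In particular, for every pair $i\neq k$, $R_{ik}(s,x)$ is a function $\rho_{ik}(s)$ of $s$ alone, and \eqref{eq:chain} holds with equality:
\[
\rho_{ik}(s)+\rho_{jk}(1-s)=1 .
\]
From $a_{ik}(sx)=\rho_{ik}(s)a_{ik}(x)$, the function $\rho_{ik}$ is positive, nondecreasing, and multiplicative on $(0,1)$.
Thus $\rho_{ik}(s)=s^{\kappa}$ for some $\kappa\geq0$, and likewise $\rho_{jk}(s)=s^{\kappa'}$.
The identity $s^\kappa=1-(1-s)^{\kappa'}$ implies that $\kappa'>0$ and that $s^\kappa/s\to\kappa'$ as $s\to0$.
Therefore $\kappa=1$.
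We conclude that $a_{ik}(t)=c_{ik}t$ with $c_{ik}=a_{ik}(1)>0$, so that \eqref{eq:ratio} becomes \eqref{eq:linear}.

\medskip\noindent\textit{Consistency.}
Take $\lambda_i=1$, $\lambda_j=c_{ij}$, and $\lambda_k=c_{ij}c_{jk}$, with all other weights zero.
By \eqref{eq:bet}, $C_\lambda$ contains $e_i-e_j$ and $e_j-e_k$, and hence $g^*=e_i-e_k$.
By (F2) and \eqref{eq:linear}, there are gambles $g\in g^*+\R^n_{++}$ arbitrarily close to $g^*$ with
\[
\frac{c_{ik}g_i+c_{ij}c_{jk}g_j}{|g_k|}\geq c_{ij}c_{jk}.
\]
In the limit, $c_{ik}\geq c_{ij}c_{jk}$. This proves (iii).

\medskip\noindent\textit{Finding the admissible forecasts.}
Now assume (iii).
Multiplying $c_{ij}c_{jk}\leq c_{ik}$ and $c_{ji}c_{ik}\leq c_{jk}$ shows that $c_{ij}c_{ji}\leq1$.
For a nonempty proper subset $A$ of $\Omega$, let $O_A$ be the open orthant on which $g_i>0$ for $i\in A$ and $g_k<0$ for $k\notin A$.
For almost every $g\in O_A$, the positive vector $(\varphi_i(g)/g_i)_{i\in\Omega}$ solves
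\begin{equation}\label{eq:vA}
v_i=c_{ik}v_k\qquad\text{for all }i\in A,\ k\notin A .
\end{equation}
These equations determine $v$ up to scale.
Fixing a positive solution $v^A$, we obtain a positive function $w$ with
\begin{equation}\label{eq:orthant}
\varphi_i(g)=w(g)\,v^A_ig_i\qquad\text{for all $i$ and almost every }g\in O_A .
\end{equation}

We check that $v^A\in V_c$, that is, $v^A_i\geq c_{ij}v^A_j$ for all $i\neq j$.
\begin{itemize}
\item If $i\in A$ and $j\notin A$, equality holds.
\item If $i\notin A$ and $j\in A$, then $c_{ij}v^A_j=c_{ij}c_{ji}v^A_i\leq v^A_i$.
\item If $i,j\in A$, choose $k\notin A$. Then $v^A_i=c_{ik}v^A_k\geq c_{ij}c_{jk}v^A_k=c_{ij}v^A_j$.
\item If $i,j\notin A$, choose $k\in A$. Then $c_{ki}v^A_i=v^A_k=c_{kj}v^A_j\geq c_{ki}c_{ij}v^A_j$.
\end{itemize}
In particular, $M_{c,\lambda}$ is nonempty.
Next, take any $v\in V_c$, and let $m=\min_{i\in A}v_i/v^A_i>0$ be attained at $i_0$.
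Then $v_i\geq mv^A_i$ for $i\in A$, while $v_k\leq v_{i_0}/c_{i_0k}=mv^A_k$ for $k\notin A$.
Hence
\[
\sum_i\lambda_iv_ig_i\geq m\sum_i\lambda_iv^A_ig_i\qquad\text{for all }g\in O_A .
\]
It follows that $g\in O_A$ belongs to $D(M_{c,\lambda})$ if and only if $\sum_i\lambda_iv^A_ig_i\geq0$.
By \eqref{eq:orthant}, this sum has the sign of $\lambda\cdot\varphi(g)$ almost everywhere on $O_A$, and it vanishes only on a hyperplane.
Also, $\lambda\cdot\varphi$ is positive on $\R^n_{++}$ and negative on $\R^n_{--}$.
So $D(M_{c,\lambda})$ is the unique $\lambda$-optimal forecast.
By Lemma \ref{lem:sep}(b) and (c), the admissible forecasts are exactly these sets, and (i) holds.

\medskip\noindent\textit{Adding a fourth state.}
If (iv) holds, then \eqref{eq:linear} holds with $c_{ik}=\alpha_i/\beta_k$.
Since
\begin{equation}\label{eq:ab}
\frac{c_{ij}c_{jk}}{c_{ik}}=\frac{\alpha_j}{\beta_j},
\end{equation}
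this family is consistent.
Conversely, assume (iii) and $n\geq4$.
The system \eqref{eq:vA} has a positive solution for $A=\{i,j\}$, so
\[
c_{ik}c_{jl}=c_{il}c_{jk}\qquad\text{for all distinct }i,j,k,l .
\]
Thus, for distinct $j,k\neq1$, the number $c_{j1}c_{1k}/c_{jk}$ does not change when one of $j,k$ is replaced by a state outside $\{1,j,k\}$.
Because $\Omega\setminus\{1\}$ has at least three elements, such replacements connect all ordered pairs $(j,k)$.
Denote the common value by $c_{11}$, and put $\alpha_j=c_{j1}$ and $\beta_k=c_{11}/c_{1k}$ for all $j,k\in\Omega$.
Then $c_{jk}=\alpha_j/\beta_k$ for all $j\neq k$, and $\alpha_j\leq\beta_j$ by \eqref{eq:ab} and consistency.
We may now take $v^A$ equal to $\alpha$ on $A$ and to $\beta$ outside $A$, and \eqref{eq:orthant} is (iv).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:attain}]
Suppose first that $n\geq3$ and $c_{ik}=\alpha_i/\beta_k$ with $0<\alpha_i\leq\beta_i$.
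A positive vector $v$ lies in $V_c$ if and only if $\max_kv_k/\beta_k\leq\min_iv_i/\alpha_i$, that is, $m\alpha\leq v\leq m\beta$ for some $m>0$.
Hence $M_{c,\lambda}$ is the class \eqref{eq:drc} with $\ell_i=\lambda_i\alpha_i$ and $u_i=\lambda_i\beta_i$.
Every pair $\ell\leq u$ in $\Lambda$ with a common support has this form, and $w=\gamma$ in (iv) gives an integrable penalty.
So all these classes are attainable for $n\geq3$, and Theorem \ref{thm:main} gives (c).

Let $n=3$.
If $\lambda$ has full support, then
\begin{equation}\label{eq:full}
M_{c,\lambda}=\{p\in\Delta\mid\lambda_kp_i\geq c_{ik}\lambda_ip_k\ \text{ for all }i\neq k\}.
\end{equation}
Otherwise $M_{c,\lambda}$ is a vertex of $\Delta$ or a closed interval in the relative interior of an edge.
In each case it has the form in (b).
Conversely, let $M$ have that form.
If $|T|\leq2$, then $M$ is a class \eqref{eq:drc} and so is attainable.
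If $T=\Omega$, put $c_{ik}=\min_{p\in M}p_i/p_k$.
This family is consistent, and $M=M_{c,(1,1,1)}$.
For every nonempty proper $A\subseteq\Omega$, either $A$ or its complement is a singleton, so \eqref{eq:vA} has a positive solution $v^A$.
Define $\varphi_i(g)=\gamma(g)v^A_ig_i$ on $O_A$ and $\varphi(g)=\gamma(g)g$ elsewhere.
This penalty satisfies (iii), which proves (b).

Finally, let $n=2$.
We use two rules.
For both, $\{\lambda\cdot\varphi=0\}$ is null for every $\lambda$, so by Lemma \ref{lem:sep} the admissible forecasts are the sets $\{\lambda\cdot\varphi\geq0\}$.
The weights $e_1$ and $e_2$ give the coherent cones $H_1$ and $H_2$.

The first rule is $\varphi(g)=\gamma(g)(\alpha g_1^+-\beta g_1^-,\,g_2)$ with $0<\alpha\leq\beta$.
For $\lambda=(1,\theta)$ with $\theta>0$, the optimal forecast corresponds to the credal set $\{p\mid\alpha/\theta\leq p_1/p_2\leq\beta/\theta\}$.
This covers every closed interval of values of $p_1$ inside $(0,1)$.

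The second rule has $\varphi_i(g)=\gamma(g)g_i/(|g_1|+|g_2|)$ if $g_i>0$, and $\varphi_i(g)=-\gamma(g)$ if $g_i<0$.
For $\lambda=(1,\theta)$ with $0\leq\theta\leq1$, the optimal forecast accepts no gamble in $Q_{21}$, and it accepts $g\in Q_{12}$ if and only if $g_1/(g_1+|g_2|)\geq\theta$.
It therefore corresponds to $\{p\mid p_1\geq1-\theta\}$.
The weights $(\theta,1)$ are symmetric.
This covers the remaining intervals and proves (a).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:fail}]
Each $M_{c,\lambda}$ is a polytope whose elements all have the same support.
This excludes balls and $\Delta$.
If $M_{c,\lambda}$ has dimension $n-1$, then $\lambda$ has full support and \eqref{eq:full} holds.
Each facet then lies in a hyperplane $\lambda_kp_i=c_{ik}\lambda_ip_k$, which contains the vertex $e_j$ for any $j\neq i,k$.
The contamination set has a facet in the hyperplane $p_1=(1-\varepsilon)p^0_1$, which contains no vertex of $\Delta$.
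\end{proof}

\begin{remark}[Smaller classes of forecasts]
One may prefer to compare only the forecasts in some class $\mathcal D$, such as epigraphs.
The conclusion is unchanged whenever $\mathcal D$ contains the forecasts constructed in Lemma \ref{lem:sep}(c).
Suppose that $n\geq3$ and that every forecast undominated within $\mathcal D$ is coherent.
Then (ii) holds, so the admissible forecasts are the sets $D(M_{c,\lambda})$, and they all lie in $\mathcal D$.
Since the range of $I$ is compact, every other forecast is dominated by one of them.
Thus no new forecast becomes admissible within $\mathcal D$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Corollary \ref{cor:attain} rests on two requirements: admissible forecasts are coherent, and scores are additive.
We relax each of them.

\subsection{Convexity in Place of Coherence}

Coherence requires that a gamble remain acceptable when its stakes are multiplied.
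This is often dropped, for instance in the theory of convex risk measures (\citet{follmer2002}).
One might hope to make a given coherent forecast admissible by allowing the other admissible forecasts to be arbitrary convex sets.
There are many more rules with this property, but they reach no new credal set.

\begin{proposition}\label{prop:convex}
Let $n\geq3$, and consider an additive rule under which every admissible forecast is convex up to a null set.
If $M$ is a credal set and $D(M)$ is admissible, then $M$ is attainable.
\end{proposition}

\begin{proof}
We obtain a sound rule by passing to small stakes.
A convex set differs from its closure by a null set.
So, by Lemma \ref{lem:sep}, we can choose for each $\lambda$ a closed convex $\lambda$-optimal set $K_\lambda$, with $K_{\lambda^*}=D(M)$ for some $\lambda^*$.
As in (F1), $K_\lambda$ contains $\R^n_+$.
Being closed and convex, it then satisfies $K_\lambda+\R^n_+=K_\lambda$.
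It cannot meet $\R^n_{--}$, for it would then contain a nonempty open set on which $\lambda\cdot\varphi<0$.

The sets $mK_\lambda$, $m=1,2,\dots$, increase, and their union is a convex cone.
Its closure $C_\lambda$ is a coherent cone and differs from the union by a null set.
Note that $C_{\lambda^*}=D(M)$.
By Lemma \ref{lem:sep}(a), for each $\lambda$ and almost every $g$,
\begin{equation}\label{eq:blow}
\begin{aligned}
g\in C_\lambda\ &\Longrightarrow\ \lambda\cdot\varphi(g/m)\geq0\ \text{ for all large }m,\\
g\notin C_\lambda\ &\Longrightarrow\ \lambda\cdot\varphi(g/m)\leq0\ \text{ for all }m\geq1.
\end{aligned}
\end{equation}

Fix $i\neq k$ and write $C^\theta=C_{e_i+\theta e_k}$.
Call a gamble \emph{regular} if \eqref{eq:blow} holds at it for all $\lambda=e_i+\theta e_k$ with rational $\theta>0$.
Almost all gambles are regular.
For regular $g\in Q_{ik}$, put $r_m=\varphi_i(g/m)/|\varphi_k(g/m)|$.
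For each rational $\theta>0$, either $g\in C^\theta$ and $\liminf r_m\geq\theta$, or $g\notin C^\theta$ and $\sup r_m\leq\theta$.
Hence $r_m$ converges in $[0,\infty]$, and its limit is at least $r_1>0$.

The limit is also finite.
Otherwise $g\in C^\theta$ for every rational $\theta>0$.
Choose a regular $h$ with $h_i<-g_i$ and $0<h_k<-g_k$.
For large rational $\theta$ we have $\varphi_i(h)+\theta\varphi_k(h)>0$, so $h\in C^\theta$ by the second line of \eqref{eq:blow}.
Then $g+h\in C^\theta$, and both its $i$th and $k$th coordinates are negative.
Thus $C^\theta$ contains a nonempty open set of gambles with these two coordinates negative.
This contradicts the first line of \eqref{eq:blow}.

For almost every mixed $g$, all ratios $|\varphi_i(g/m)|/|\varphi_j(g/m)|$ therefore have finite positive limits.
(If $g_i$ and $g_j$ have the same sign, compare each with a coordinate of the opposite sign.)
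For these $g$, define
\[
\psi(g)=\gamma(g)\lim_{m\to\infty}\frac{\varphi(g/m)}{\|\varphi(g/m)\|},
\]
and put $\psi(g)=\gamma(g)g$ elsewhere.
Then $\psi$ is integrable and satisfies Assumption \ref{ass:pos}.
By \eqref{eq:blow}, for every $\lambda$ the cone $C_\lambda$ is $\lambda$-optimal under $\psi$.
Theorem \ref{thm:main} shows that this rule is sound and that $C_{\lambda^*}=D(M)$ is admissible under it.
\end{proof}

\subsection{Rules That Are Not Additive}

For general scoring rules, the counterpart of Assumption \ref{ass:pos} is the first property below.
Let $\mu$ be the standard Gaussian measure on $\R^n$.

\begin{description}
\item[Truth-Directedness.] If $E_i(D)\subseteq E_i(D')$ and $\mu(D\sd D')>0$, then $I_i(D)<I_i(D')$.
\item[Lipschitz Continuity.] There is a constant $L$ such that $|I_i(D)-I_i(D')|\leq L\,\mu(D\sd D')$ for all $i$, $D$, and $D'$.
\end{description}

Within this wider class, one rule meets Konek's requirement for all credal sets at once.

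\begin{theorem}\label{thm:nonadd}
For every $n\geq2$, there is a scoring rule satisfying Truth-Directedness and Lipschitz Continuity such that
\begin{enumerate}[(i)]
\item every coherent forecast is admissible; and
\item for every incoherent forecast $D$, there is a coherent forecast $C$ with $I_i(C)<I_i(D)$ for all $i$.
\end{enumerate}
\end{theorem}

The rule tests the forecast on a random increasing list of gambles and mainly asks whether it makes any error on the list.
The use of a random ordering of the states is borrowed from the value of \citet{shapley1953}.

\begin{proof}
\textit{Constructing the rule.}
Let $Z$ have law $\mu$, and let $\sigma$ be an independent uniformly random permutation of $\Omega$.
For $t=0,\dots,n$, define a random gamble $G^t$ by
\[
G^t_j=|Z_j|\ \text{ if }\sigma(j)\leq t,\qquad G^t_j=-|Z_j|\ \text{ otherwise.}
\]
Almost surely, $G^0\in\R^n_{--}$, $G^n\in\R^n_{++}$, and $G^0\leq\dots\leq G^n$.
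The law of each $G^t$ is at most $2^n\mu$.
Let $\nu_i$ be the sum of the laws of $G^{\sigma(i)}$ and $G^{\sigma(i)-1}$.
On each orthant, $\nu_i$ is a multiple of $\mu$ with total mass between $1/n!$ and $1$.
Hence $\mu/n!\leq\nu_i\leq2^n\mu$.
Put
\[
B_i(D)=\Pr\big(G^t\in E_i(D)\text{ for some }t\big),\qquad d(D)=\inf_M\mu(D\sd D(M)),
\]
where $M$ ranges over credal sets, and define
\[
I_i(D)=\Big(1-\frac1n\Big)B_i(D)+\frac1n\,\nu_i(E_i(D))+\frac{d(D)}{2n\cdot n!}.
\]
Each term is Lipschitz continuous.
If $E_i(D)\subseteq E_i(D')$, then $E_i(D')\setminus E_i(D)=D\sd D'$.
In passing from $D$ to $D'$, the first term does not fall, the second rises by at least $\mu(D\sd D')/(n\cdot n!)$, and the third falls by at most half that amount.
This proves Truth-Directedness.

\medskip\noindent\textit{Coherent forecasts are admissible.}
Define random variables
\[
Y_i=\Big(1-\frac1n\Big)\mathbf 1\{G^t\notin E_i(D)\text{ for all }t\}+\frac1n\Big(\mathbf 1_D(G^{\sigma(i)})-\mathbf 1_D(G^{\sigma(i)-1})\Big),
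\]
and let $q(D)$ be the expectation of the vector $Y$.
Since $\nu_i(E_i(D))=\Pr(G^{\sigma(i)}\notin D)+\Pr(G^{\sigma(i)-1}\in D)$, we have
\begin{equation}\label{eq:Iq}
I_i(D)=1-q_i(D)+\frac{d(D)}{2n\cdot n!}.
\end{equation}
The forecast makes no error on the list in state $i$ exactly when it accepts the gambles $G^t$ with $t\geq\sigma(i)$ and no others on the list.
If this happens for some $i$, then $Y=e_i$.
If it happens for no $i$, then $Y\leq(1/n,\dots,1/n)$.
Taking expectations, every forecast satisfies
\begin{equation}\label{eq:z}
q(D)\leq z\quad\text{for some }z\in\Delta .
\end{equation}
A coherent cone $C$ rejects $G^0$, accepts $G^n$, and accepts $G^t$ whenever it accepts $G^{t-1}$.
So the first case occurs almost surely, and $q(C)\in\Delta$.
By \eqref{eq:Iq} and \eqref{eq:z}, $\sum_iI_i\geq n-1$, with equality at every coherent forecast.
This proves (i).

\medskip\noindent\textit{Incoherent forecasts are dominated.}
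If credal sets $M_m$ converge to $M$ in the Hausdorff metric, then $\min_{p\in M_m}p\cdot g\to\min_{p\in M}p\cdot g$ for every $g$.
The limit vanishes at exactly one point of each line parallel to $(1,\dots,1)$, and hence on a null set.
Thus $\mu(D(M_m)\sd D(M))\to0$.
The credal sets form a compact space in the Hausdorff metric, so the infimum defining $d(D)$ is attained.
In particular, $d(D)>0$ if $D$ is incoherent.

The same argument shows that $f(p)=q(D(\{p\}))$ is a continuous map from $\Delta$ to $\Delta$.
If $p_i=0$, then $p\cdot G^{\sigma(i)}=p\cdot G^{\sigma(i)-1}$, so $Y_i=0$ and $f_i(p)=0$.
Let $D$ be incoherent, choose $z$ as in \eqref{eq:z}, and consider the closed sets $F_i=\{p\in\Delta\mid f_i(p)\geq z_i\}$.
If $p$ is supported in $T\subseteq\Omega$, then $\sum_{i\in T}f_i(p)=1\geq\sum_{i\in T}z_i$.
So each face $\{p\in\Delta\mid p_i=0\text{ for }i\notin T\}$ is covered by $\bigcup_{i\in T}F_i$.
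By the theorem of \citet{kkm1929}, closed sets with this covering property have a common point $p$.
For $C=D(\{p\})$ and every $i$,
\[
I_i(C)=1-f_i(p)\leq1-z_i\leq1-q_i(D)<I_i(D),
\]
which proves (ii).
\end{proof}

Theorem \ref{thm:nonadd} is an existence result, and it has two limitations.
First, the term $d(D)$ refers to coherence explicitly.
The theorem shows that an equivalence between coherence and admissibility is compatible with always rewarding accuracy, but it does not give an independent justification of coherence.
Second, the last step of the proof, applied with $z=q(D(M))$, shows that each imprecise forecast $D(M)$ has the same scores as some precise one.

Some ties of this sort are unavoidable, in line with the findings of \citet{seidenfeld2012} and \citet{schoenfield2017}.
The score vectors of admissible forecasts project injectively into $\R^{n-1}$ along the direction $(1,\dots,1)$.
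The Euclidean balls inside $\Delta$ form an $n$-parameter family, and there is no continuous injection from a nonempty open subset of $\R^n$ into $\R^{n-1}$.
Hence any continuous rule that makes all coherent forecasts admissible gives equal scores to two of them.
By contrast, the rules in Theorem \ref{thm:main} have no ties among their admissible forecasts.

\section{Concluding Remarks}\label{sec:conclusion}

Additive scoring rules can support an argument from dominance for imprecise probabilities, but only for a small class of them.
With four or more states, a forecaster who adds up penalties and is never led to incoherence must use linear penalties for gains and losses, up to a common weight, and must hold a density ratio class.
This answers Konek's question in the negative.
It can also be read as an accuracy-based foundation for that class: the weights $\lambda_i$ together with the costs $\alpha_i$ and $\beta_i$ determine the lower and upper densities.

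We have not treated infinite state spaces, or penalties integrated against singular measures on gambles.
We also do not know whether the conclusion of Theorem \ref{thm:nonadd} can be reached by a rule that is motivated without reference to coherence.
Theorem \ref{thm:main} shows that, with three or more states, such a rule would have to assess errors on different gambles jointly.

\end{document}
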